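\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\ALG}{\mathrm{ALG}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\rk}{\mathrm{rank}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Ls}{\Lambda^{*}}
\allowdisplaybreaks

\title{Tight Minimization Prophet Inequalities\\ for Non-Identical Distributions and Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{minimization prophet inequality}, independent costs are revealed one at a time, and an online algorithm that is obliged to buy competes with a prophet who knows all the costs. For one item and $n\to\infty$ identically distributed costs, Livanos and Mehta expressed the optimal competitive ratio as a function $\Lambda(\gamma)$ of the extreme value index $\gamma$.

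We determine the optimal ratio when the distributions \emph{differ}, their number is \emph{arbitrary}, the order is \emph{adversarial}, and the algorithm must buy a \emph{basis of a linear matroid}, such as a spanning tree. Under a one-sided hazard rate condition with parameter $\gamma<0$, the ratio is exactly
\[
\Ls(\gamma)=\frac{(1-\gamma)^{-\gamma}}{\int_0^\infty\min\{s,1-\gamma\}^{-\gamma}e^{-s}\dd s},
\]
and a single item is the worst case. For monotone hazard rate (MHR) costs it equals $2/(1-e^{-2})\approx2.313$. For $0<\gamma<1$, the same formula and the same proof give the optimal ratio for maximization, which tends to the classical $1/2$ as $\gamma\to1$. The proof uses a potential defined by a canonical chain of subspaces, and an extension to subspaces of the closure theorem of Birnbaum, Esary and Marshall.

For minimization over \emph{arbitrary} matroids we prove a ratio below $2\Lambda(\gamma)$. It is asymptotically optimal as $\gamma\to-\infty$ and is below $2.58$ for MHR costs. For shortest paths, the ratio is polynomially large even with I.I.D.\ exponential costs.
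\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{prophet inequality} of Krengel, Sucheston and Garling \cite{KS78} says that a gambler who sees independent rewards one by one, and may keep one of them, can earn half the expected maximum. The rewards may have different distributions and may come in any order. Kleinberg and Weinberg \cite{KW19} showed that the same factor holds when the gambler may keep any independent set of a matroid. This generality underlies the use of prophet inequalities in the design of posted-price mechanisms.

For \emph{cost minimization}, where the algorithm is obliged to buy, there has been no comparable theorem. Some assumption is necessary. If a cost of $1$ is followed by a cost that is $1/\varepsilon$ with probability $\varepsilon$ and $0$ otherwise, every algorithm pays $1$ in expectation and the prophet pays $\varepsilon$ \cite{EHLM17}. Because of such examples, Livanos and Mehta \cite{LM24,LM25} concentrated on independent and identically distributed (I.I.D.) costs. For one item and a fixed distribution with extreme value index $\gamma\le0$, they found that the optimal ratio converges, as the number of costs grows, to
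\[
\Lambda(\gamma)=\frac{(1-\gamma)^{-\gamma}}{\Gamma(1-\gamma)}.
\]
For $0\le\gamma<1$, the same function is the limit obtained by Kennedy and Kertz \cite{KK91} for maximization.

A buyer in a procurement market, however, faces finitely many suppliers, with different cost distributions, in an order she does not control. She often needs a combinatorial object rather than one item.

\begin{center}
\emph{Is there a minimization counterpart of the Krengel--Sucheston and Kleinberg--Weinberg theorems, and what is its optimal constant?}
\end{center}

We prove such a theorem for all matroids and find its exact constant for all linear matroids. To our knowledge, no constant ratio had been established even for one item and non-identical MHR costs.

\subsection{Hazard Rates and Extreme Values}

The \emph{cumulative hazard} of a random variable $Y\in[0,\infty)$ is $H(y)=-\ln\Pr[Y>y]\in[0,\infty]$. The variable has \emph{increasing failure rate on average} (IFRA) if $H(y)/y$ is non-decreasing on $(0,\infty)$. Every MHR variable is IFRA, since its cumulative hazard is convex. Constants are IFRA too.

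\begin{definition}\label{def:class}
Let $\gamma<1$ and $\gamma\ne0$. A random variable $X$ is \emph{$\gamma$-IFRA} if $X=Y^{-\gamma}$ for an IFRA variable $Y$ (with $Y>0$ when $\gamma>0$). We regard $X$ as a cost if $\gamma<0$ and as a reward if $\gamma>0$.
\end{definition}

When $Y$ is exponential, $X$ has the extreme value law of index $\gamma$: the Weibull law of minima if $\gamma<0$, and the Fr\'echet law of maxima if $\gamma>0$. Membership in the domain of attraction of this law requires $H(zy)/H(y)\to z$ as $y\to0$. Definition~\ref{def:class} requires instead the inequality $H(zy)\le zH(y)$, for all $y$ and all $z\le1$. It is thus a one-sided, non-asymptotic form of the extreme value condition. The class grows with $|\gamma|$.

\begin{example}
All MHR costs, including all costs with a log-concave density, are $(-1)$-IFRA. Weibull costs of shape $s$, and gamma costs of shape $s\le1$, are $(-1/s)$-IFRA. Pareto and Fr\'echet rewards of tail index at least $1/\gamma$ are $\gamma$-IFRA.
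\end{example}

\subsection{Our Contributions and Techniques}

Each element $e$ of a known matroid has an independent value $X_e$ with a known distribution. An adversary reveals the elements one at a time, and each must be accepted or rejected on arrival. For costs the accepted set must be a basis, and for rewards it must be independent. We write $\ALG$ for its total value and $\OPT$ for the offline optimum.

\paragraph{Linear Matroids.}
A matroid is \emph{linear} if it is representable over some field. Uniform, partition, laminar, graphic and transversal matroids are all linear. Define
\[
\Ls(\gamma)=\frac{(1-\gamma)^{-\gamma}}{\int_0^\infty\min\{s,1-\gamma\}^{-\gamma}e^{-s}\dd s}.
\]
This is $\Lambda(\gamma)$ with the Gamma integral in its denominator capped at $s=1-\gamma$. Our main result is the following.

\begin{theorem}\label{thm:main}
For every linear matroid and all independent $\gamma$-IFRA values, there is an online algorithm that guarantees, for every arrival order,
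\begin{itemize}
\item $\E[\ALG]\le\Ls(\gamma)\,\E[\OPT]$ for minimization ($\gamma<0$);
\item $\E[\ALG]\ge\Ls(\gamma)\,\E[\OPT]$ for maximization ($0<\gamma<1$).
\end{itemize}
For every $\gamma$ the constant is best possible, even for a single item and an order known in advance.
\end{theorem}

The algorithm does not need to know the order, and the adversary may choose it adaptively. The algorithm sets a threshold for each element before seeing its value, so it is a posted-price mechanism. Some values of the two functions are shown below.
\begin{center}
\begin{tabular}{l|ccccc}
$\gamma$ & $-2$ & $-1$ & $-1/2$ & $1/2$ & $\to1$\\\hline
$\Lambda(\gamma)$: I.I.D., one item, $n\to\infty$ & $4.5$ & $2$ & $1.38$ & $0.80$ & $1$\\
$\Ls(\gamma)$: non-identical, linear matroids & $5.62$ & $2.31$ & $1.51$ & $0.68$ & $1/2$
\end{tabular}
\end{center}
In particular, a spanning tree of any connected graph with independent MHR edge costs can be bought online for at most $\Ls(-1)=2/(1-e^{-2})$ times the expected cost of the minimum spanning tree, and this factor is optimal.

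\paragraph{Arbitrary Matroids.}
Without a representation we lose a little in the constant.

\begin{theorem}\label{thm:general}
Let $\gamma<0$. For every matroid and all independent $\gamma$-IFRA costs, there is an online algorithm with $\E[\ALG]\le R(\gamma)\,\E[\OPT]$ for every arrival order, where
\[
R(\gamma)<2\Lambda(\gamma),\qquad R(\gamma)\le\Bigl(1+\sqrt{\tfrac{2}{\pi(1-\gamma)}}\Bigr)\Ls(\gamma),\qquad R(-1)<2.58.
\]
\end{theorem}

Thus allowing different distributions, an adversarial order and a matroid constraint, all at once, costs less than a factor of $2$ over the I.I.D.\ single-item limit. That factor cannot be reduced, because $\Ls(\gamma)/\Lambda(\gamma)\to2$ as $\gamma\to-\infty$. The matroid assumption cannot simply be dropped either.

\begin{proposition}\label{prop:paths}
Suppose that the algorithm must buy a set of edges containing an $s$--$t$ path, in the graph made of $m$ disjoint $s$--$t$ paths of length two. For I.I.D.\ exponential costs and a suitable fixed order, every algorithm has competitive ratio $\Omega(m^{1/6})$.
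\end{proposition}

\paragraph{Techniques.}
A natural potential is a multiple of the prophet's cost on the remaining instance. It fails because of expensive offers. The prophet occasionally uses them and the algorithm does not, so their departure raises the potential with nothing gained. We hide these offers from the prophet by giving it fictitious outside options. The proof of Theorem~\ref{thm:main} has three steps.
\begin{enumerate}
\item[(i)] We attach the outside options to a \emph{chain of subspaces}, obtained by maximizing a supermodular function. The total price of the options is exactly $\Ls(\gamma)$ times the cost of the prophet who has them (Lemma~\ref{lem:chain}). This total price is our potential.
\item[(ii)] Accepting an element lowers the potential by at least a threshold, and this threshold is at least the price of the element's outside option (Lemma~\ref{lem:contract}).
\item[(iii)] When an element departs, the whole chain moves. We bound the resulting increase by the algorithm's expected saving on that element (Lemma~\ref{lem:delete}). The main tool is a closure theorem for IFRA variables that applies to random subspaces (Lemma~\ref{lem:closure}).
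\end{enumerate}
For arbitrary matroids, we compare the instance with one that has exact Weibull costs, whose parameters come from a fixed-point argument.

\subsection{Related Work}

The closest work is that of Livanos and Mehta. They obtained the asymptotic I.I.D.\ single-item ratio first for distributions whose cumulative hazard has a convergent Puiseux series, including the factor $2$ for MHR distributions in that class \cite{LM24}, and then under the extreme value condition \cite{LM25}. The latter paper also gives a constant ratio for selecting at least $\log n$ out of $n$ I.I.D.\ costs. The idea of treating maximization and minimization together through the sign of $\gamma$ is theirs. Kong and Murthy \cite{KM26} study the multi-unit I.I.D.\ problem through extreme value asymptotics.

Other work avoids the impossibility in different ways. Li and Wu \cite{LW26} assume that costs lie in $[1,b]$ and obtain the ratio $\Theta(\sqrt b)$ for one item and non-identical distributions. Azar, Biran and Fiat \cite{ABF26} allow several selections, of which only the cheapest is paid for. Azar and Biran \cite{AB26} give the algorithm extra copies of the instance. Qin, Vardi and Wierman \cite{QVW24} study fractional procurement.

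Several of our tools have precedents. Thresholds equal to the decrease of a potential under contraction appear in \cite{KW19}, and Esfandiari and Hajiaghayi \cite{EH26} use a one-step comparison on the unseen elements for maximization over matroids. Our chain is a filtration in the sense of Harder and Narasimhan \cite{HN75}, and is related to the principal partition that Soto \cite{Soto13} used for secretary problems. Uncrossing in the lattice of subspaces was recently applied to the secretary problem on linear matroids \cite{ABHM26,BDLSV26}. Lemma~\ref{lem:closure} extends a theorem of Birnbaum, Esary and Marshall \cite{BEM66}, and its proof follows the inductive scheme of the scalar proof in \cite[Chapter 4]{BP75}.

\paragraph{Organization.}
Section~\ref{sec:prelim} sets up a common notation for the two objectives and a criterion for potentials. Section~\ref{sec:linear} proves Theorem~\ref{thm:main} and Section~\ref{sec:general} proves Theorem~\ref{thm:general}. Section~\ref{sec:conclusion} lists what remains open. Two short proofs are deferred to the appendix.

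\section{Preliminaries}\label{sec:prelim}

\paragraph{A Common Objective.}
Throughout, let
\[
k=1-\gamma>0,\qquad u(y)=\frac{y^{k-1}}{k-1},\qquad\text{so that}\quad u'(y)=y^{k-2}.
\]
Write $X_e=Y_e^{-\gamma}=(k-1)u(Y_e)$, where $Y_e$ is IFRA with cumulative hazard $H_e$. Rewards are positive, so we may require a basis in the maximization problem too. Both problems then ask for a basis that minimizes the \emph{loss} $\sum_eu(Y_e)$, which is positive for $k>1$ and negative for $k<1$. We write $\Opt$ for the prophet's expected loss.

We use the constants
\[
c=\Ls(\gamma),\qquad b=\int_0^1(1-e^{-kz})z^{k-2}\dd z,\qquad a=\Bigl(k\int_0^1z^{k-1}e^{-kz}\dd z\Bigr)^{-1}.
\]
If $Z$ is exponential with mean $1$, then $1/c=\E[\min\{Z/k,1\}^{k-1}]$. Integration by parts gives
\begin{equation}\label{eq:const}
\frac1c=1-(k-1)b=e^{-k}+\frac1a .
\end{equation}

\paragraph{The Online Algorithm.}
Let $\cM$ be a matroid on a finite set $N$. A \emph{state} is a minor of $\cM$, obtained by contracting the accepted elements and deleting the rejected ones. Set $\Val=0$ on the empty state, and otherwise $\Val(\cM)=\max_e\Val_e(\cM)$, where
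\[
\Val_e(\cM)=\begin{cases}
\Val(\cM\setminus e)&\text{if $e$ is a loop},\\
\E[u(Y_e)]+\Val(\cM/e)&\text{if $e$ is a coloop},\\
\E\min\{u(Y_e)+\Val(\cM/e),\ \Val(\cM\setminus e)\}&\text{otherwise}.
\end{cases}
\]
The algorithm rejects loops, accepts coloops, and otherwise takes the branch that attains the minimum. It always obtains a basis. By induction, its expected loss is at most $\Val(\cM)$, even if each next element is chosen as a function of the past. The guarantees in Theorem~\ref{thm:main} therefore amount to the single inequality $\Val\le c\,\Opt$.

\paragraph{Step Functions.}
Let $d:(0,\infty)\to\{0,\dots,r\}$ be non-decreasing and right-continuous, equal to $0$ near $0$ and to $r$ near $\infty$. Define $\langle d\rangle=\sum_{j=1}^ru(\min\{y:d(y)\ge j\})$. For two such functions with the same $r$,
\begin{equation}\label{eq:step}
\langle d\rangle-\langle d'\rangle=\int_0^\infty\bigl(d'(y)-d(y)\bigr)u'(y)\dd y .
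\end{equation}
By the greedy algorithm, $\Opt=\E\langle y\mapsto\rk\{e:Y_e\le y\}\rangle$.

\paragraph{IFRA Variables.}
Call $Y$ \emph{standard} if $\ell(y)=H(y)/y$ is continuous and non-decreasing, with values in $[1/m,m]$ for some $m$. The following routine reduction is proved in Appendix~\ref{app}. From here on, all $Y_e$ are standard.

\begin{lemma}\label{lem:smooth}
If an inequality $\Val\le\kappa\,\Opt$ holds on a matroid whenever all $Y_e$ are standard, then it holds on that matroid for all $\gamma$-IFRA values.
\end{lemma}

We also use the classical closure theorem and one elementary inequality.

\begin{theorem}[\cite{BEM66}; see {\cite[Chapter 4]{BP75}}]\label{thm:bem}
Let $(Y_i)_{i\in I}$ be finitely many independent IFRA variables, some of which may be constant. Let $\mathcal A$ be an upward-closed family of subsets of $I$ with $I\in\mathcal A$ and $\emptyset\notin\mathcal A$. Then $\min\{y:\{i:Y_i\le y\}\in\mathcal A\}$ is IFRA.
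\end{theorem}

\begin{lemma}\label{lem:cross}
Let $\theta$ be IFRA and $\tau>0$, and put $\Delta(z)=\Pr[\theta>z\tau]-e^{-kz}$. Let $L\in\{1,\infty\}$. If $\int_0^L\Delta(z)z^{k-2}\dd z=0$, then $\int_0^L\Delta(z)z^{k-1}\dd z\le0$.
\end{lemma}
\begin{proof}
Since $\theta$ is IFRA, there is $z_0\in[0,L]$ with $\Delta\ge0$ on $(0,z_0)$ and $\Delta\le0$ on $(z_0,L)$. If $z_0=\infty$, then $\Delta=0$ almost everywhere. Otherwise, integrate the inequality $\Delta(z)(z-z_0)z^{k-2}\le0$.
\end{proof}

\paragraph{Potentials.}
We bound $\Val$ by a potential. The next lemma lets us remove an element gradually, by scaling its hazard by a factor $\mu$ that goes from $1$ to $0$.

\begin{lemma}\label{lem:potential}
Let $\Phi$ be a real function on states that vanishes on the empty state and does not increase when a loop is deleted. For a state $\cM$ and a non-loop $e$, let $I=(0,1]$ if $e$ is a coloop and $I=[0,1]$ otherwise. Suppose that there are always numbers $\Phi_\mu$ and $\tau_\mu>0$, for $\mu\in I$, such that $\Phi_1=\Phi(\cM)$, $\Phi_0=\Phi(\cM\setminus e)$ when $0\in I$, and
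\begin{enumerate}
\item[(P1)] $\Phi_\mu-\Phi(\cM/e)\ge u(\tau_\mu)$;
\item[(P2)] $\Phi_\mu-\Phi_{\mu'}\le(\mu'-\mu)\int_0^{\tau_\mu}H_e(y)u'(y)\dd y$ whenever $\mu<\mu'$;
\item[(P3)] $\tau_\mu$ is bounded on compact subsets of $I$, and $\tau_\mu\to\infty$ as $\mu\to0$ if $e$ is a coloop.
\end{enumerate}
Then $\Val\le\Phi$.
\end{lemma}
\begin{proof}
We use induction on the number of elements. Loops are immediate, so fix a non-loop $e$ and put $w_\mu=\Phi_\mu-\Phi(\cM/e)$. We claim that
\begin{equation}\label{eq:onestep}
\E\min\{u(Y_e),w_{\mu_0}\}\le w_1\qquad\text{for all }\mu_0\in I,\ \mu_0<1.
\end{equation}
Let $\varepsilon=(1-\mu_0)/n$, and let $Y^1,\dots,Y^n$ be independent with cumulative hazard $\varepsilon H_e$. The function $J(x)=\E\min\{u(Y^1),x\}$ is non-decreasing and $1$-Lipschitz. For $\mu\in[\mu_0,1-\varepsilon]$, (P1) and (P2) give
\[
J(w_\mu)\le w_\mu-\E\bigl(u(\tau_\mu)-u(Y^1)\bigr)^+
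=w_\mu-\int_0^{\tau_\mu}\bigl(1-e^{-\varepsilon H_e(y)}\bigr)u'(y)\dd y
\le w_{\mu+\varepsilon}+O(\varepsilon^2).
\]
The error is uniform in $\mu$ by (P3). Hence the $n$-th iterate satisfies $J^n(w_{\mu_0})\le w_1+O(1/n)$. On the other hand, Jensen's inequality gives
\[
J^n(x)\ge\E\min\{u(Y^1),\dots,u(Y^n),x\}\ge\E\min\{u(Y_e),x\},
\]
where the last step holds because $\min_iY^i$ has cumulative hazard at most $H_e$. Letting $n\to\infty$ proves \eqref{eq:onestep}.

If $e$ is not a coloop, the induction hypothesis and \eqref{eq:onestep} with $\mu_0=0$ give $\Val_e(\cM)\le\Phi(\cM/e)+w_1=\Phi(\cM)$. If $e$ is a coloop, let $\mu_0\to0$. By (P1) and (P3) we get $\E[u(Y_e)]\le w_1$, and the same conclusion follows.
\end{proof}

\section{A Unified Analysis for Linear Matroids}\label{sec:linear}

This section proves Theorem~\ref{thm:main}. No step depends on the sign of $\gamma$.

An \emph{instance} consists of vectors $(v_e)_{e\in N}$ that span a vector space $V$, together with the variables $Y_e$. Contracting a non-loop $e$ means passing to $V/\mathbb Fv_e$, where $\mathbb F$ is the field. Let
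\[
U_y=\operatorname{span}\{v_e:Y_e\le y\}.
\]
A \emph{schedule} $K=(K_y)_{y>0}$ is a non-decreasing right-continuous family of subspaces, with $K_y=0$ for small $y$ and $K_y=V$ for large $y$. It describes outside options: each direction in $K_y$ is available at loss $u(y)$. Define
\[
S(K)=\langle y\mapsto\dim K_y\rangle,\qquad P(K)=\E\langle y\mapsto\dim(U_y+K_y)\rangle .
\]
Thus $S(K)$ is the loss of a basis made of outside options, and $P(K)$ is the expected loss of a prophet who may use them. By \eqref{eq:step}, $P(K)\le\Opt$, and enlarging the subspaces $K_y$ cannot increase $P(K)$.

\subsection{The Canonical Schedule}

For a subspace $Q$ and $t>0$, define
\[
g_t(Q)=\int_0^1\E\dim(Q\cap U_{zt})\,z^{k-2}\dd z-b\dim Q .
\]
The integral is finite because $\E\dim U_y\le\sum_eH_e(y)=O(y)$, and it is continuous in $t$. It depends on $Q$ only through finitely many bounded integers, so only finitely many functions $t\mapsto g_t(Q)$ occur, even over an infinite field. We use two facts from linear algebra.
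\begin{enumerate}
\item[(A)] For fixed $U$, the function $Q\mapsto\dim(Q\cap U)$ is supermodular, while $\dim Q$ is modular. Therefore $g_t(Q+Q')+g_t(Q\cap Q')\ge g_t(Q)+g_t(Q')$.
\item[(B)] For $Q\subseteq Q'$, the difference $\dim(Q'\cap U)-\dim(Q\cap U)$ is non-decreasing in $U$. Indeed, it is the dimension of the image of $Q'\cap U$ in $Q'/Q$.
\end{enumerate}
By (A), the sum of two maximizers of $g_t$ is a maximizer. Let $C_t$ be the largest maximizer. Our potential is $\Phi=S(C)$.

\begin{lemma}\label{lem:chain}
The subspace $C_t$ can only grow when $t$ increases or when an element is added to the instance. The family $C$ is a schedule, and
\[
\Phi=S(C)=c\,P(C)\le c\,\Opt .
\]
\end{lemma}
\begin{proof}
Either change enlarges the subspaces $U_{zt}$. Let $g,g^+$ be the functions before and after the change, and let $Q,Q^+$ be their largest maximizers. By (A) and (B),
\[
g^+(Q+Q^+)-g^+(Q^+)\ge g^+(Q)-g^+(Q\cap Q^+)\ge g(Q)-g(Q\cap Q^+)\ge0 .
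\]
Hence $Q\subseteq Q^+$.

For small $t$, we have $g_t(Q)\le O(t)-b<0$ for all $Q\ne0$, so $C_t=0$. For $Q\ne V$, monotone convergence shows that $g_t(V)-g_t(Q)$ tends to $\dim(V/Q)\bigl(\int_0^1z^{k-2}\dd z-b\bigr)>0$ as $t\to\infty$. So $C_t=V$ for large $t$. Thus $C$ passes through a chain $0=D_0\subsetneq\dots\subsetneq D_s=V$, with jumps at points $t_1<\dots<t_s$. By continuity, both $D_{i-1}$ and $D_i$ maximize $g_{t_i}$. In particular $C_{t_i}=D_i$, and $C$ is a schedule.

Let $r_i=\dim(D_i/D_{i-1})$. The equality $g_{t_i}(D_i)=g_{t_i}(D_{i-1})$ reads
\[
\int_0^{t_i}\E\bigl[\dim(D_i\cap U_y)-\dim(D_{i-1}\cap U_y)\bigr]u'(y)\dd y=b\,r_i\,t_i^{k-1}=(k-1)b\,r_i\,u(t_i).
\]
Sum over $i$. The right side becomes $(k-1)b\,S(C)$. At each $y$, the integrands with $t_i>y$ telescope to
\[
\E[\dim U_y-\dim(C_y\cap U_y)]=\E[\dim(U_y+C_y)-\dim C_y].
\]
By \eqref{eq:step}, the left side becomes $S(C)-P(C)$. Now \eqref{eq:const} gives $P(C)=S(C)/c$.
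\end{proof}

\subsection{Accepting an Element}

Fix a non-zero vector $v\in V$. Define
\begin{equation}\label{eq:theta}
t_v=\min\{t:v\in C_t\},\qquad\theta=\min\{y:v\in U_y+C_y\},\qquad u(\tau)=c\,\E[u(\theta)].
\end{equation}
The last equation determines a number $\tau\in(0,\infty)$. Clearly $\theta\le t_v$. The outside options can be represented by a basis adapted to the chain, with constant values $t_i$, so $\theta$ is IFRA by Theorem~\ref{thm:bem}.

\begin{lemma}\label{lem:contract}
Let $\Phi'$ be the potential of the quotient instance in $V/\mathbb Fv$. Then
\[
\Phi-\Phi'\ge u(\tau),\qquad\tau\ge t_v,\qquad\int_0^1\Pr[\theta\le z\tau]\,z^{k-2}\dd z=b .
\]
\end{lemma}
\begin{proof}
Use primes for the quotient instance, and identify its subspaces with the subspaces $Q\ni v$ of $V$. For such $Q$,
\[
\dim\bigl(Q\cap(U+\mathbb Fv)\bigr)-1=\dim(Q\cap U)-\one[v\in U].
\]
So $g'_t(Q)-g_t(Q)$ does not depend on $Q$, and $C'_t$ is the largest maximizer of $g_t$ among the subspaces containing $v$. By (A),
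\[
g_t(C'_t+C_t)-g_t(C'_t)\ge g_t(C_t)-g_t(C_t\cap C'_t)\ge0,
\]
and therefore $C'_t\supseteq C_t+\mathbb Fv$. The dimension of $U_y+C_y$ equals that of its image in the quotient plus $\one[y\ge\theta]$. Applying Lemma~\ref{lem:chain} to both instances, we obtain
\[
\Phi'=c\,P'(C')\le c\,P'(C+\mathbb Fv)=c\bigl(P(C)-\E[u(\theta)]\bigr)=\Phi-u(\tau).
\]

For $t\ge t_v$, put $\beta(t)=\int_0^1\Pr[\theta\le zt]z^{k-2}\dd z$. Since $\theta\le t$, we have $\E[u(\theta)]=u(t)-t^{k-1}\beta(t)$. By \eqref{eq:const}, $u(t)/c=u(t)-t^{k-1}b$. Hence
\begin{equation}\label{eq:beta}
u(\tau)-u(t)=c\,t^{k-1}\bigl(b-\beta(t)\bigr).
\end{equation}
Let $t_v=t_i$. Then $D=D_{i-1}$ maximizes $g_{t_v}$ and does not contain $v$, so
\[
0\ge g_{t_v}(D+\mathbb Fv)-g_{t_v}(D)=\int_0^1\Pr[v\in U_{zt_v}+D]\,z^{k-2}\dd z-b\ge\beta(t_v)-b .
\]
The last step uses $C_y\subseteq D$ for $y<t_v$. Now \eqref{eq:beta} at $t=t_v$ gives $\tau\ge t_v$, and \eqref{eq:beta} at $t=\tau$ gives $\beta(\tau)=b$.
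\end{proof}

\subsection{A Closure Theorem for Subspaces}

The next lemma is the inequality behind Theorem~\ref{thm:bem} when $\dim W=1$. In higher dimension its hypothesis is imposed on every subspace of $W$, and not on $W$ alone.

\begin{lemma}\label{lem:closure}
Let $v_1,\dots,v_n$ be vectors and $W$ a subspace of a finite-dimensional space, and let $p,q_1,\dots,q_n\in[0,1]$. For $x\in(0,1]$, let $U^{(x)}$ be the span of a random set that omits each $v_i$ independently with probability $q_i^x$. Put
\[
\delta_x(Q)=\E\bigl[\dim(U^{(x)}+Q)-\dim U^{(x)}\bigr].
\]
If $\delta_1(Q)\ge p\dim Q$ for all subspaces $Q\subseteq W$, then $\delta_x(W)\ge p^x\dim W$ for all $x\in(0,1)$.
\end{lemma}
\begin{proof}
Fix $x\in(0,1)$. For a non-negative function $\delta$ on the subspaces of $W$ that takes finitely many values and has $\delta(0)=0$, define
\[
m_\delta(s)=\min_{Q\subseteq W}\bigl[\delta(Q)+s\dim(W/Q)\bigr],\qquad
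\Psi(\delta)=x(1-x)\int_0^\infty m_\delta(s)\,s^{x-2}\dd s .
\]
We have $\Psi(q\delta)=q^x\Psi(\delta)$ for $q\ge0$, and $x(1-x)\int_0^\infty\min\{p,s\}s^{x-2}\dd s=p^x$. The hypothesis gives $m_{\delta_1}(s)\ge\min\{p,s\}\dim W$, so $\Psi(\delta_1)\ge p^x\dim W$. It remains to prove
\begin{equation}\label{eq:psi}
\Psi(\delta_1)\le\delta_x(W).
\end{equation}
We prove this by induction on $n$, allowing a fixed subspace $U_0$ to be added to every $U^{(x)}$.

If $n=0$, the choices $Q=W$ and $Q=W\cap U_0$ give $m_{\delta_1}(s)\le\min\{1,s\}\,\delta_1(W)$. This implies \eqref{eq:psi}.

Otherwise let $q=q_n$. Write $\delta_x=q^xA_x+(1-q^x)B_x$, where $A_x$ is the conditional expectation given that $v_n$ is omitted, and $B_x$ is the one given that $v_n$ is present. Abbreviate $A=A_1$ and $B=B_1$. The function $B$ is non-decreasing and submodular. The function $A-B$ is non-decreasing by (B), since $\dim(U+Q)-\dim U=\dim Q-\dim(Q\cap U)$. For any $Q,Q'\subseteq W$, these properties give
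\begin{align*}
\delta_1(Q\cap Q')+qB(Q+Q')
&=q(A-B)(Q\cap Q')+(1-q)B(Q\cap Q')+q\bigl[B(Q\cap Q')+B(Q+Q')\bigr]\\
&\le q(A-B)(Q)+(1-q)B(Q')+q\bigl[B(Q)+B(Q')\bigr]\\
&=qA(Q)+B(Q').
\end{align*}
Choose $Q$ and $Q'$ to attain $m_{qA}(s)$ and $m_B(s)$. Since dimension is modular, we get
\[
m_{\delta_1}(s)+m_{qB}(s)\le m_{qA}(s)+m_B(s).
\]
Integrating and using the induction hypothesis,
\[
\Psi(\delta_1)\le q^x\Psi(A)+(1-q^x)\Psi(B)\le q^xA_x(W)+(1-q^x)B_x(W)=\delta_x(W).\qedhere
\]
\end{proof}

We deduce that the prophet uses at most an $e^{-k}$ fraction of any top part of $C_t$.

\begin{lemma}\label{lem:usage}
For every $t>0$ and every subspace $Q\subseteq C_t$,
\[
\E\bigl[\dim(U_t+C_t)-\dim(U_t+Q)\bigr]\le e^{-k}\dim(C_t/Q).
\]
\end{lemma}
\begin{proof}
Assume $C_t\ne0$, and put $f_y(Q)=\E[\dim(U_y+C_t)-\dim(U_y+Q)]$. Choose $Q\subsetneq C_t$ to maximize $p=f_t(Q)/\dim(C_t/Q)$, and let $d=\dim(C_t/Q)$. For $Q\subseteq Q'\subseteq C_t$, maximality gives
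\[
\E\bigl[\dim(U_t+Q')-\dim(U_t+Q)\bigr]=f_t(Q)-f_t(Q')\ge p\dim(Q'/Q).
\]
This is the hypothesis of Lemma~\ref{lem:closure} in $V/Q$, with $W=C_t/Q$ and $q_e=\Pr[Y_e>t]$. Since $Y_e$ is IFRA, $\Pr[Y_e>zt]\ge q_e^z$ for $z\in(0,1)$. Omitting vectors more often only increases $\delta_z(W)$, so the lemma yields $f_{zt}(Q)\ge p^zd$. Therefore
\[
0\le g_t(C_t)-g_t(Q)=\int_0^1\bigl(d-f_{zt}(Q)\bigr)z^{k-2}\dd z-bd\le d\int_0^1\bigl(e^{-kz}-p^z\bigr)z^{k-2}\dd z .
\]
This forces $p\le e^{-k}$.
\end{proof}

\subsection{Removing an Element}

\begin{lemma}\label{lem:delete}
Let $v\ne0$, and let $\tau$ be as in \eqref{eq:theta}. Add to the instance an element with vector $v$ and an independent standard variable $Y$ with cumulative hazard $H$. The potential $\Phi^+$ of the new instance satisfies
\[
\Phi-\Phi^+\le\int_0^\tau H(y)u'(y)\dd y .
\]
\end{lemma}
\begin{proof}
Mark the objects of the new instance with $+$. By Lemma~\ref{lem:chain} and \eqref{eq:const},
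\[
\Phi=a\bigl[P(C)-e^{-k}S(C)\bigr],\qquad\Phi^+=a\bigl[P^+(C^+)-e^{-k}S(C^+)\bigr].
\]
Lemma~\ref{lem:chain} also gives $C_y\subseteq C^+_y$. Apply Lemma~\ref{lem:usage} in the new instance with $t=y$ and $Q=C_y$, and integrate against $u'(y)$. By \eqref{eq:step},
\[
P^+(C)-P^+(C^+)\le e^{-k}\bigl[S(C)-S(C^+)\bigr].
\]
So the movement of the schedule can be ignored, at the price of the factor $a$:
\[
\Phi-\Phi^+\le a\bigl[P(C)-P^+(C)\bigr]=a\int_0^\infty\Pr[Y\le y]\Pr[\theta>y]\,u'(y)\dd y .
\]
We have $\Pr[Y\le y]\le H(y)$, and $\theta\le t_v\le\tau$ by Lemma~\ref{lem:contract}. The function $H(y)/y$ is non-decreasing and $\Pr[\theta>y]$ is non-increasing. Chebyshev's integral inequality for the measure $y^{k-1}\dd y$ on $[0,\tau]$ thus gives
\[
\Phi-\Phi^+\le a\Bigl(\int_0^\tau H(y)u'(y)\dd y\Bigr)\cdot k\int_0^1\Pr[\theta>z\tau]\,z^{k-1}\dd z .
\]
The last identity in Lemma~\ref{lem:contract} is the hypothesis of Lemma~\ref{lem:cross} with $L=1$. Hence the last factor is at most $k\int_0^1e^{-kz}z^{k-1}\dd z=1/a$.
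\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}[Proof of the guarantee]
We check the hypotheses of Lemma~\ref{lem:potential}. Loops do not affect $\Phi$. For a non-loop $e$ and $\mu\in I$, consider the instance in which $H_e$ is replaced by $\mu H_e$; for $\mu=0$ the element is deleted. Let $\Phi_\mu$ be its potential, and let $\tau_\mu$ be given by \eqref{eq:theta} with $v=v_e$.

Property (P1) is Lemma~\ref{lem:contract}. Passing from $\mu$ to $\mu'$ is equivalent to adding an element with vector $v$ and cumulative hazard $(\mu'-\mu)H_e$, so (P2) is Lemma~\ref{lem:delete}.

For (P3), note that $u(\tau_\mu)\le c\,u(t_v)$, that is, $\tau_\mu\le c^{1/(k-1)}t_v$. By Lemma~\ref{lem:chain}, $t_v$ is non-increasing in $\mu$, which gives the required boundedness. Now let $e$ be a coloop. The other vectors span a hyperplane $T$ that does not contain $v$. For $t=t_v$, the subspace $C_t\cap T$ has codimension one in $C_t$, and $U_y\subseteq T$ unless $Y_e\le y$. Thus
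\[
0\le g_t(C_t)-g_t(C_t\cap T)\le\int_0^1\mu H_e(zt)\,z^{k-2}\dd z-b\le\frac{\mu H_e(t)}{k}-b .
\]
It follows that $\tau_\mu\ge t_v\to\infty$ as $\mu\to0$.

We conclude that $\Val\le\Phi\le c\,\Opt$, and Lemma~\ref{lem:smooth} extends this to all $\gamma$-IFRA values.
\end{proof}

\begin{proof}[Proof of optimality]
One item is to be selected. The first has the constant value $Y_0=k/n$. It is followed by $Y_1,\dots,Y_n$, which are exponential with mean $1$. Since $n\min_{i\ge1}Y_i$ is exponential with mean $1$, we have $\Opt=u(k/n)/c$.

Let $u(y_j)$ be the optimal online loss when only $j$ exponential variables remain. Then
\[
u(y_j)-u(y_{j+1})=\int_0^{y_j}(1-e^{-y})u'(y)\dd y\le\frac{y_j^k}{k}.
\]
The equality shows that $y_j$ decreases to $0$. The inequality then gives $u(y_{j+1})/u(y_j)\to1$, and so $y_{j+1}/y_j\to1$. On the other hand,
\[
u(y_j)-u(y_{j+1})=\int_{y_{j+1}}^{y_j}y^k\,\frac{\mathrm dy}{y^2}\ge y_{j+1}^k\Bigl(\frac1{y_{j+1}}-\frac1{y_j}\Bigr).
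\]
Thus $1/y_{j+1}-1/y_j\le(1+o(1))/k$, and $y_n\ge(1-o(1))k/n$. The optimal online loss on the whole instance is therefore
\[
\min\{u(k/n),u(y_n)\}=(1+o(1))\,u(k/n)=(c+o(1))\,\Opt.\qedhere
\]
\end{proof}

For $\gamma=-1$ this instance consists of a constant and exponential costs. The constant can be replaced by a uniform cost on a short interval, so $2/(1-e^{-2})$ is optimal for continuous MHR costs as well.

\section{Arbitrary Matroids}\label{sec:general}

This section proves Theorem~\ref{thm:general}. Here $k>1$, so $u(0)=0$. We write $\Lambda=\Lambda(\gamma)=k^{k-1}/\Gamma(k)$. For a vector $W$ of values, $\Opt(\cM,W)$ denotes the prophet's expected loss, and we omit $\cM$ when it is the whole matroid. We may assume that the whole matroid has no loops.

We first compare the algorithm with a prophet who faces exponential variables, that is, Weibull costs.

\begin{lemma}\label{lem:weibull}
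Let $W_e$ be independent exponential variables with arbitrary rates $\lambda_e>0$, and let
\[
\rho_e=\sup_{T\ge0}\int_0^T\bigl(\lambda_ey-H_e(y)\bigr)u'(y)\dd y .
\]
Then $\Val\le\Lambda\,\Opt(W)+\sum_e\rho_e$.
\end{lemma}
\begin{proof}
Assume that all $\rho_e$ are finite. We apply Lemma~\ref{lem:potential} to $\Phi(\cM)=\Lambda\,\Opt(\cM,W)+\sum_{f\in\cM}\rho_f$. Since $\rho_f\ge0$, deleting a loop does not increase $\Phi$.

For a non-loop $e$, define $\Phi_\mu$ by multiplying both $\lambda_e$ and $\rho_e$ by $\mu$. In that instance let
\[
\theta=\min\{y:e\in\cl\{f:W_f\le y\}\},\qquad u(\tau_\mu)=\Lambda\,\E[u(\theta)].
\]
Contracting $e$ lowers the prophet's expected loss by exactly $\E[u(\theta)]$, which gives (P1). The number $\tau_\mu$ is non-increasing in $\mu$, and it equals $k/(\mu\lambda_e)$ if $e$ is a coloop. This gives (P3).

The variable $\theta$ is IFRA by Theorem~\ref{thm:bem}, and the definition of $\tau=\tau_\mu$ is the hypothesis of Lemma~\ref{lem:cross} with $L=\infty$. Hence $\int_0^\infty\Pr[\theta>y]y^{k-1}\dd y\le\tau^k\Gamma(k)/k^k=\tau^k/(k\Lambda)$. For $\varepsilon=\mu'-\mu>0$,
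\[
\Phi_\mu-\Phi_{\mu'}=\Lambda\int_0^\infty(1-e^{-\varepsilon\lambda_ey})\Pr[\theta>y]\,u'(y)\dd y-\varepsilon\rho_e
\le\varepsilon\Bigl(\frac{\lambda_e\tau^k}{k}-\rho_e\Bigr)\le\varepsilon\int_0^\tau H_e(y)u'(y)\dd y .
\]
This is (P2).
\end{proof}

It remains to choose the rates. Fix $\sigma>0$, let $Z$ be exponential with mean $1$, and put
\[
A_\sigma=\frac{k^{k-1}}{\E[\min\{Z,\sigma\}^{k-1}]},\qquad B_\sigma=\frac{\sigma^k}{\E[\min\{Z,\sigma\}^k]}>1.
\]
Given $t\in(0,\infty)^N$, set $\lambda_e=\ell_e(t_e)$, where $\ell_e(y)=H_e(y)/y$. Write $W\wedge t$ for the coordinatewise minimum, and let
\[
\bar\theta_e=\min\bigl\{y:e\in\cl\{f:\min\{W_f,t_f\}\le y\}\bigr\}.
\]

\begin{lemma}\label{lem:fixed}
There is $t$ such that $t_e^k=B_\sigma\E[\bar\theta_e^{\,k}]$ for every $e$.
\end{lemma}
\begin{proof}
Let all $\ell_e$ take values in $[1/m,m]$. The map $t\mapsto\bigl((B_\sigma\E[\bar\theta_e^{\,k}])^{1/k}\bigr)_{e}$ is continuous, as one sees by writing $W_e=Z_e/\ell_e(t_e)$. Since $\bar\theta_e\le W_e$, its coordinates are at most $t_{\max}=m(B_\sigma\Gamma(k+1))^{1/k}$. If all $t_f\ge\eta$, then $\E[\bar\theta_e^{\,k}]\ge\eta^ke^{-|N|m\eta}$, which is at least $\eta^k/B_\sigma$ for small $\eta$. So the map sends $[\eta,t_{\max}]^N$ into itself, and Brouwer's theorem applies.
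\end{proof}

Fix such a $t$. The next two lemmas bound the two terms in Lemma~\ref{lem:weibull}.

\begin{lemma}\label{lem:penalty}
$\Opt(Y)\ge\Opt(W\wedge t)+\sum_e\rho_e/B_\sigma$.
\end{lemma}
\begin{proof}
Fix $y$. Consider a random set that contains every $e$ with $t_e\le y$, and contains each other $e$ independently with probability $1-e^{-x_e}$. The derivative of its expected rank in $x_e$ is the probability that it does not span $e$. This probability is non-increasing in every coordinate of $x$.

For $t_e>y$ we have $H_e(y)\le\lambda_ey$. Raising each $x_e$ from $H_e(y)$ to $\lambda_ey$ therefore raises the expected rank by at least $\sum_{e:t_e>y}(\lambda_ey-H_e(y))\Pr[\bar\theta_e>y]$. By \eqref{eq:step},
\[
\Opt(Y)\ge\Opt(Y\wedge t)\ge\Opt(W\wedge t)+\sum_e\int_0^{t_e}\bigl(\lambda_e-\ell_e(y)\bigr)\Pr[\bar\theta_e>y]\,y^{k-1}\dd y .
\]
The supremum that defines $\rho_e$ is attained at $T=t_e$. Both $\lambda_e-\ell_e(y)$ and $\Pr[\bar\theta_e>y]$ are non-increasing. By Chebyshev's integral inequality, the term for $e$ is at least $\rho_e\E[\bar\theta_e^{\,k}]/t_e^k=\rho_e/B_\sigma$.
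\end{proof}

\begin{lemma}\label{lem:caps}
$\Lambda\,\Opt(W)\le A_\sigma\Opt(W\wedge t)$.
\end{lemma}
\begin{proof}
Let $e_1,\dots,e_r$ be the basis chosen by the greedy algorithm in non-decreasing order of $t$, and write $t_j=t_{e_j}$. For every $y$, the set $\{e_j:t_j\le y\}$ spans $\{f:t_f\le y\}$. Define
\[
\theta_j=\min\bigl\{y:e_j\in\cl\bigl(\{f:W_f\le y\}\cup\{e_1,\dots,e_{j-1}\}\bigr)\bigr\}.
\]
The set $\{f:W_f\le y\}\cup\{e_1,\dots,e_i\}$ has rank $r-\sum_{j>i}\one[\theta_j>y]$. Consequently,
\[
\Opt(W)=\sum_j\E[u(\theta_j)],\qquad\Opt(W\wedge t)=\sum_j\E[u(\min\{\theta_j,t_j\})].
\]
We compare these sums term by term. Each $\theta_j$ is IFRA by Theorem~\ref{thm:bem}. The elements $f$ with $t_f<t_j$ are spanned by $e_1,\dots,e_{j-1}$, so $\min\{\theta_j,t_j\}\le\bar\theta_{e_j}$. Hence
\[
\E[\min\{\theta_j/t_j,1\}^k]\le1/B_\sigma=\E[\min\{Z/\sigma,1\}^k].
\]
Let $p=\Pr[\theta_j>t_j]$. The IFRA property gives $\Pr[\theta_j>zt_j]\ge p^z$ for $z\le1$, and the reverse inequality for $z\ge1$. The last display therefore forces $p\le e^{-\sigma}$. It follows that $\Pr[\theta_j>zt_j]$ is at least $pe^{\sigma}e^{-\sigma z}$ for $z\le1$, and at most $pe^{\sigma}e^{-\sigma z}$ for $z\ge1$. Thus
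\[
\frac{\E[u(\theta_j)]}{\E[u(\min\{\theta_j,t_j\})]}\le\frac{\int_0^\infty e^{-\sigma z}z^{k-2}\dd z}{\int_0^1e^{-\sigma z}z^{k-2}\dd z}=\frac{\Gamma(k)}{\E[\min\{Z,\sigma\}^{k-1}]}=\frac{A_\sigma}{\Lambda}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Lemmas~\ref{lem:weibull}, \ref{lem:caps} and~\ref{lem:penalty} give
\[
\Val\le A_\sigma\Opt(W\wedge t)+\sum_e\rho_e\le\max\{A_\sigma,B_\sigma\}\,\Opt(Y).
\]
By Lemma~\ref{lem:smooth}, we may take $R(\gamma)=\inf_{\sigma>0}\max\{A_\sigma,B_\sigma\}$.

For $\sigma=k$ we have $A_k=c$ and $B_k=a$, and $c<a$ by \eqref{eq:const}. Moreover, $a=\Lambda/\Pr[G\le k]$, where $G$ is a gamma variable of shape $k$ and scale $1$. The median of $G$ is less than its mean $k$ \cite{CR86}, so $a<2\Lambda$. By \eqref{eq:const} and Stirling's bound $\Gamma(k)\ge\sqrt{2\pi}\,k^{k-1/2}e^{-k}$,
\[
\frac ac=1+ae^{-k}\le1+2\Lambda e^{-k}\le1+\sqrt{\frac2{\pi k}} .
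\]
Finally, for $k=2$ and $\sigma=3/2$,
\[
A_\sigma=\frac{2}{1-e^{-3/2}}<2.58,\qquad B_\sigma=\frac{9}{8\bigl(1-\frac52e^{-3/2}\bigr)}<2.55.\qedhere
\]
\end{proof}

\section{Conclusion}\label{sec:conclusion}

Under a hazard rate condition, minimization prophet inequalities hold for different distributions, adversarial orders and matroid constraints, just as their maximization counterparts do. For linear matroids, the function $\Ls$ gives the exact ratio for both objectives, and one item is the hardest case.

Three questions remain. First, we do not know whether $\Ls(\gamma)$ is attainable on non-linear matroids, because our exact argument uses the modularity of dimension. For MHR costs, the optimal ratio over all matroids lies between $2.31$ and $2.58$. Second, our algorithm is a dynamic program over minors, and we make no claim about its running time. Third, the lower bound relies on one particular item arriving first. It would be interesting to know whether a random order restores the I.I.D.\ value $\Lambda(\gamma)$ for non-identical costs.

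\appendix
\section{Omitted Proofs}\label{app}

\subsection{Proof of Lemma~\ref{lem:smooth}}

Let $Y$ be IFRA, with $\ell(y)=H(y)/y\in[0,\infty]$. Let $[\,\cdot\,]_m$ denote truncation to the interval $[1/m,m]$, and put
\[
\ell_m(y)=\int_0^1\bigl[\ell\bigl(y(1+s/m)\bigr)\bigr]_m\dd s .
\]
The cumulative hazard $y\,\ell_m(y)$ defines a standard variable $Y^{(m)}$. As $m\to\infty$, $\ell_m$ converges to $\ell$ at every continuity point of $\ell$, so $Y^{(m)}\to Y$ in distribution.

The variables $u(Y^{(m)})$ are uniformly integrable. For $k>1$, this holds because $\ell_m(y)\ge\min\{\ell(y),1\}$, which is bounded away from $0$ for large $y$. For $k<1$, it holds because $\ell_m(y)\le\max\{\ell(2y),1\}$, which is bounded for small $y$ since $Y>0$. Under the quantile coupling, therefore, $u(Y^{(m)})\to u(Y)$ in $L^1$.

Apply this to each element independently. Both $\Opt$ and $\Val$ change by at most $\sum_e\E|u(Y_e^{(m)})-u(Y_e)|$. For $\Opt$ this is immediate, and for $\Val$ it follows by induction from the recursion. The inequality passes to the limit. \qed

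\subsection{Proof of Proposition~\ref{prop:paths}}

Let the costs have mean $1$. The prophet pays $\int_0^\infty\bigl((1+x)e^{-x}\bigr)^m\dd x=O(m^{-1/2})$ in expectation.

Reveal the first edges of all paths before any second edge, and let $j=\lceil m^{1/3}\rceil$. By Markov's inequality, with probability at least $1/2$ fewer than $j$ first edges cost less than $j/(2m)$. Condition on any such realization of the first edges.

If the algorithm accepts more than $2j$ first edges, it pays at least $j^2/(2m)$. Otherwise it must buy the second edge of one of at most $2j$ paths that are already determined, and it pays at least $1/(2j)$ in expectation. Both quantities are $\Omega(m^{-1/3})$, so the competitive ratio is $\Omega(m^{1/6})$. \qed

\end{document}
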